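\documentclass[aps,prl,onecolumn,amsmath,amsfonts,amssymb]{revtex4}

\let\s=\sigma \let\G=\Gamma \let\e=\varepsilon
\def\la{\langle} \def\ra{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\beq}{\begin{equation}} \newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Proof of a first-order transition in quantum random regular XORSAT
at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random 3-regular 3-XORSAT in a transverse field is the standard example
of an optimization problem with a first-order transition driven by
quantum fluctuations. The evidence for this transition has so far been
numerical. We prove that, for every $k\ge3$ and every sufficiently low
positive temperature, the transverse magnetization of random
$k$-regular $k$-XORSAT is a discontinuous function of the field. The
proof rests on correlation inequalities. It assumes no replica ansatz
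and uses no expansion in the field or in $1/k$. It does not cover zero
temperature or the spectral gap.
\end{abstract}

\maketitle

The Quantum Adiabatic Algorithm~\cite{QAA} looks for the minimum of a
cost function by slowly switching off a transverse field. Its main
expected obstacle is a first-order transition along the way. The order
of the transitions that occur in sparse random optimization problems is
therefore a basic question.

The reference example is due to J\"org, Krzakala, Semerjian and
Zamponi~\cite{JKSZ}. They solved numerically the equations of the
quantum cavity method~\cite{QCM} for random 3-regular 3-XORSAT. Below a
temperature of about $0.24$ they found a first-order line near $\G=1$,
separating a classical from a quantum paramagnet. Later simulations
agreed, and Farhi {\it et al.}\ found a duality that explains the value
$\G=1$~\cite{Farhi,review}. The duality does not show that there is a
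transition. Rigorous results concern other models or other regimes: the
quantum random energy model~\cite{MW}, expander codes in a weak
field~\cite{YL}, and codes deformed to a frustration-free
point~\cite{GH}. The model of~\cite{JKSZ} has no small parameter at its
transition, and no symmetry distinguishes its two phases. To our
knowledge the transition has not been proved at any temperature.

In this Letter we prove it at all low enough positive temperatures, for
the model of~\cite{JKSZ} and for every larger clause size. We first show
that a tree with a classical boundary stays in a classical-like state up
to the self-dual point. We then show that the random instance must
follow this state as long as its transverse magnetization is continuous.
The state is not self-dual, so continuity has to fail.

\paragraph*{Methods.---}
Fix $k\ge3$ and put $d=k-1$. There are $N$ spins and $N$ clauses, each
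with $k$ half-edges, joined by a uniformly random matching. Up to a
constant the Hamiltonian is
\beq\label{H}
H=-J\sum_a s_aP_a-\G\sum_i\s_i^x ,\qquad P_a=\prod_{i\in a}\s_i^z ,
\eeq
with independent uniform signs $s_a$. We take $J=1$ unless otherwise
stated. Let $Z={\rm Tr}\,e^{-\beta H}$, and let $m_x$ and $z$ be the
averages of $\la\s^x_i\ra$ over sites and of $\la s_aP_a\ra$ over
clauses. We will see that the signs can be set to $+1$.

In the path integral each spin is a periodic path
$\s_i:[0,\beta]\to\{\pm1\}$ with $n_i$ jumps. The reference measure
$w_\G$ gives density $\G^{n_i}$ to the jump times, so that
$\la n_i\ra=\beta\G\la\s_i^x\ra$. Each clause carries the weight
$K=\exp(J\int P_a\,dt)$. A {\it monomial} $A$ is a finite product of
values $\s_i(t)$, and $A_t$ is its translate by time $t$. A
{\it ferromagnet} is a finite system of paths with fields $\G_i\ge0$,
weighted by factors $\exp(J\int A_t\,dt)$ with $J\ge0$, or by factors
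$1+A$. A path with $\G_i=0$ is {\it rigid}. In a system given by a
Hamiltonian, the spectral representation shows that
$g(t)=\la\s_i(0)\s_i(t)\ra$ is convex, with its minimum at $\beta/2$.

A ferromagnet is a Trotter limit of classical Ising ferromagnets, so the
Griffiths--Kelly--Sherman (GKS) inequalities apply~\cite{Ginibre}. They
give $\la A\ra\ge0$ and $\la A;B\ra=\la AB\ra-\la A\ra\la B\ra\ge0$.
Hence $\la A\ra$ increases with the couplings and decreases with the
$\G_i$. Changing the signs of some couplings cannot increase
$|\la A\ra|$. The bond variables $\s_i(t)\s_i(t+dt)$ sum to a constant
minus $2n_i$, so $-n_i$ behaves in covariances as a sum of monomials.

For two independent copies of a ferromagnet, Ginibre's
inequality~\cite{Ginibre} says that $(C-C')(B-B')(A\pm A')^2$ has a
nonnegative mean. Expanding it gives
\beq\label{Gin}
\la C;B\ra\ \ge\ \big|\la CAB\ra\la A\ra-\la CA\ra\la AB\ra\big|
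=\big|\la A\ra\la C;AB\ra-\la AB\ra\la C;A\ra\big| .
\eeq

We use this in the manner of Lebowitz~\cite{Leb}. Call $A$
{\it neutral} if it is a product of factors $P_a(t)$ and
$\s_i(s)\s_i(t)$. Split each factor of the second kind into bonds. By
(\ref{Gin}), appending a factor $B$ to $A$ raises $\la C;A\ra/\la A\ra$
by at most $\la C;B\ra/(\la A\ra\la AB\ra)$. The means of all partial
products are bounded below, by GKS comparison with isolated spins and
clauses. Summing over the factors and over translations, we obtain
\beq\label{L1}
0\le\int_0^\beta\la C;A_t\ra\,dt\le c_A\la C;Y_A\ra ,\qquad
Y_A=\sum_a\int P_a\,dt-\sum_i n_i .
\eeq
The sums run over the clauses and sites named in the factors of $A$. For
$\beta\ge1$, couplings at least $1/2$ and fields at most $2$, the
constant $c_A$ depends only on $k$, on the number of factors and on
their lengths $|t-s|$. Now let $C$ range over clause terms and bonds.
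Whenever couplings are raised and fields are lowered, the changes
satisfy
\beq\label{L2}
0\le\Delta\la A\ra\le c_A\,\Delta\la Y_A\ra/\beta .
\eeq

\paragraph*{Results.---}
Let $p=k/(k-1)$, and for functions $u_l\ge0$ of one path define
\beq\label{Lam}
{\cal I}(u_1,\dots,u_k)=\int K\prod_{l=1}^k u_l(\s_l)\,w_\G(d\s_l),
\qquad
\Lambda=\sup_{\|u\|_{L^p(w_\G)}=1}{\cal I}(u,\dots,u).
\eeq
The stationarity condition for $u\,w_\G$ is the replica symmetric cavity
equation of~\cite{JKSZ}. At a normalized solution, $\log{\cal I}$ is the
Bethe expression for $N^{-1}\log Z$.

\medskip\noindent{\bf Proposition.}
{\it For all $\beta,J,\G$, the quantity $N^{-1}\log Z$ converges to
$\phi=\log\Lambda$, and deviations of fixed size have exponentially
small probability. The same holds with all $s_a=1$. Moreover $\phi$ is
symmetric under $J\leftrightarrow\G$.}
\medskip

By convexity, $m_x$ converges to $\beta^{-1}\partial_\G\phi$ wherever
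this derivative exists. We use the names $m_x$ and $z$ for the limits as
well. Our main result is the following.

\medskip\noindent{\bf Theorem.}
{\it For every $k\ge3$ there is a $\beta_0$ such that, for all
$\beta_0\le\beta<\infty$, the function $m_x(\G)$ has a jump at some
$\G_{\rm c}\in(0,1]$. On any interval $(0,\G')\subset(0,1)$ free of
jumps, $m_x\le0.56$ and $z\ge0.57$. If there is no jump in $(0,1)$, then
$m_x(1^-)\le0.56$ and $m_x(1^+)\ge0.57$.}
\medskip

Both statements survive conditioning on any event of probability
$e^{-o(N)}$, for instance that the hypergraph is simple or that the
instance is satisfiable.

\paragraph*{The free energy.---}
To prove the Proposition we adapt the second-moment argument of Galanis,
\v{S}tefankovi\v{c}, Vigoda and Yang for pair
interactions~\cite{GSVY}. Start with all $s_a=1$.

Replace the integral in $K$ by a Riemann sum with $N_s$ terms. The error
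is at most $2J\beta/N_s$ per jump. Both in $Z$ and in $\Lambda$ it is
absorbed by the change $\G\to\G e^{\pm2kJ\beta/N_s}$. Since
$N^{-1}\log Z$ is Lipschitz in $\G$, it suffices to treat paths in the
finite group $\{\pm1\}^{N_s}$, with a ferromagnetic weight $W$ in place
of $w_\G$.

Allow a different weight $W_l$ in each slot of a clause. For a law $\pi$
on $k$-tuples, with marginals $\pi_l$ and entropy $S$, put
\[
\Psi(\pi)=S(\pi)+\pi(\log K)
+\sum_l\Big[\tfrac1k\,\pi_l(\log W_l)-\tfrac1p\,S(\pi_l)\Big].
\]
The Gibbs variational principle gives $\max\Psi=\log\Lambda^*$, where
$\Lambda^*$ is the supremum of ${\cal I}(u_1,\dots,u_k)$ over $k$
possibly different unit vectors. Every maximizer has the form
$\pi\propto K\prod_l\eta_l$, with
$\eta_l=u_lW_l=\pi_l^{1/p}W_l^{1/k}$. When all $W_l=W$, the maximum over
symmetric $\pi$ is $\log\Lambda$. Counting configurations by their
empirical clause law gives $\E Z=\Lambda^{N}e^{o(N)}$. The same count
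gives $\Lambda^*$ in the $k$-partite ensemble, where slot $l$ is always
filled from part $l$.

We claim that $\Lambda^*=\Lambda$. Take
$W_l=W\exp(\sum_At_{l,A}A)$, with small $t_{l,A}>0$ at which the convex
function $\log\Lambda^*$ is differentiable. All maximizers then have the
same marginals, so the maximizer $\pi$ is unique. It is therefore the
limit of the annealed clause marginal in the $k$-partite ensemble. In
any instance, a clause marginal divided by $K$ is proportional to the
law of its $k$ paths with the clause deleted. By GKS this law has
nonnegative Fourier coefficients. Hence $\hat\eta_l\ge0$. Also $K$ is a
function of the product of the $k$ paths, with $\hat K\ge0$. H\"older's
inequality now gives
\[
\Lambda^*=\sum_A\hat K(A)\prod_l\hat\eta_l(A)
\le\prod_l\Big(\sum_A\hat K(A)\hat\eta_l(A)^k\Big)^{1/k}
\le\prod_l\Lambda(W_l)^{1/k}.
\]
The claim follows as $t\to0$.

For two replicas, apply the inequality that defines $\Lambda^*$ to one
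replica and then to the other. This gives
$\E Z^2\le(\Lambda^*)^{2N}e^{o(N)}=(\E Z)^2e^{o(N)}$. So
$Z\ge\E Z/2$ with probability at least $e^{-o(N)}$. Switching two edges
changes $\log Z$ by at most $4\beta J$, and Azuma's inequality yields
the stated convergence.

At $\G=0$, the two-point Hausdorff--Young inequality
$|a+b|^k+|a-b|^k\le2\|(a,b)\|_p^k$ gives $\Lambda\le2\cosh\beta$. If the
incidence matrix has corank $r$ over $\mathbb F_2$, then
$Z\ge2^re^{\beta N}$. Taking $\beta$ large shows that $r\le\e N$ for any
$\e>0$, except with exponentially small probability. Spin flips remove
all negative signs $s_a$ but at most $r$, so the signs do not affect
$\phi$. Finally, changing $r$ entries makes the matrix invertible. For
an invertible matrix, the $P_a$ can be taken as the $\s^x$ operators of
$N$ new spins. This turns (\ref{H}) into the Hamiltonian of the
transposed matrix with $J$ and $\G$ exchanged~\cite{Farhi}. The ensemble
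is invariant under transposition, which completes the proof. From now on
$s_a=1$.

\paragraph*{A lower bound on the magnetization.---}
Consider a sequence of ferromagnets on rooted hypertrees, with
$\beta\to\infty$ and clause couplings $J_a\le1$. Apply a longitudinal
field $h/\beta$ to the sites of depth at most two, and define
\[
M_i=\sup_{h>0}\ \liminf_{\beta\to\infty}\ \la\s_i\ra .
\]
Let $M_{j\to a}$ be the same quantity for $j$ with clause $a$ deleted.
For fixed $h$, these fields change the path measure by a density that is
bounded uniformly in $\beta$.

We first note that
\beq\label{gM}
g(\beta/2)\ge\mu^2\ \text{ at }h=0\quad\Longrightarrow\quad M_i\ge\mu .
\eeq
Indeed, the time average $\bar\s$ of $\s_i$ then has
$\la\bar\s^2\ra\ge\mu^2$. With the field on $i$ alone, convexity and GKS
bound the magnetization below by
$h^{-1}\log\la e^{h\bar\s}\ra\ge h^{-1}\log\cosh(h\mu)$.

Let $R(m)=m/\sqrt{1-m^2}$. Suppose that $i$ lies in $r$ clauses, and let
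${\cal S}=\sum_{a\ni i}J_a\prod_{j\in a\setminus i}\s_j$.

\medskip\noindent{\bf Lemma 1.}
{\it Let $0<\G_i\le\G_1$. Let $s(\G_1)$ be
$\sup_h\liminf_\beta\la{\cal S}\ra$, computed with $\G_i$ replaced by
$\G_1$. Then}
\beq\label{fine}
\G_i\,R(M_i)\ge s(\G_1)-\frac{r^3}{2\G_1^2}.
\eeq
{\it In particular,}
\beq\label{cmf}
\G_i\,R(M_i)\ge\sum_{a\ni i}J_a\prod_{j\in a\setminus i}M_{j\to a}.
\eeq

With an equality sign, (\ref{cmf}) is the multi-spin form of the cavity
mean-field approximation, which is known to be exact at the end of a
chain~\cite{CMF}.

\smallskip\noindent{\it Proof.}
Let $m=\la\s_i\ra$. In (\ref{Gin}) take $C=\s_i(0)$, $A=\s_i(t+dt)$ and
$B=\s_i(t)\s_i(t+dt)$. The right side is $m\,|g(t)-g(t+dt)|$. Summing
around the time circle gives
\[
-\G_i\,\partial_{\G_i}m\ge m\,[1-g(\beta/2)] .
\]
If $h_i/\beta$ is the longitudinal field on $i$, then
$\partial_{h_i}m=\la\bar\s^2\ra-m^2$. This is nonnegative and at least
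$g(\beta/2)-m^2$. Therefore
$(-\G_i\partial_{\G_i}+\partial_{h_i})m\ge m(1-m^2)$. It follows that
$\G_iR(m)$ does not decrease along the path $\G_i=\G_1e^{-\lambda}$,
$h_i=h+\lambda$.

At the start of the path, $\la[H,\s_i^y]\ra=0$ gives
\[
\G_1m=\la\s^x_i({\cal S}+h/\beta)\ra\ge\la{\cal S}\ra-r(1-\la\s^x_i\ra).
\]
Pinning all the neighbors to $+1$ lowers $\la\s^x_i\ra$. Hence
$\la\s^x_i\ra\ge\G_1/\sqrt{\G_1^2+r^2}-o(1)$, which proves
(\ref{fine}). By GKS, $s(\G_1)$ is at least the right side of
(\ref{cmf}). Let $\G_1\to\infty$. $\square$

\paragraph*{The tree at the self-dual point.---}
Let ${\cal T}_\ell(\e)$ be the rooted tree in which each site of depth
$r<\ell$ has $d$ clauses below it, each with $d$ children. Such a site
has field $1+\e2^{-r}$, and these clauses have coupling $1-\e2^{-r}$.
The sites of depth $\ell$ are rigid, with free signs. There is no
longitudinal field. Let $g_\ell$ be the autocorrelation of the root, and
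put $\mu^2=1-1/d$.

\medskip\noindent{\bf Lemma 2.}
{\it For every small $\e>0$ there is a $\beta_0$ such that
$g_\ell(\beta/2)\ge\mu^2$ for all $\beta\ge\beta_0$ and all $\ell$.}

\smallskip\noindent{\it Proof.}
Suppose not. Take $\beta\to\infty$, and let $\ell=\ell(\beta)\ge1$ be
the first depth at which the bound fails. Along a subsequence, $\ell$ is
constant or diverges. We work in ${\cal T}_\ell(\e')$ with
$\e'\in[\e,2\e]$. By GKS all its proper subtrees obey the bound, so by
(\ref{gM}) their roots have $M\ge\mu$. By GKS again, it suffices to
prove that its root has $g(\beta/2)>\mu^2$ for some $\e'$.

{\it Step 1: the root has $M\ge\mu+\delta$, with $\delta>0$ depending
only on $k$.} The bounds below are continuous in $\e$, so we compute
them at $\e=0$. For $k\ge4$, (\ref{cmf}) gives
$R(M)\ge d\mu^d>\sqrt{d-1}=R(\mu)$, because $d(1-1/d)^{d-1}>d/e>1$.

For $k=3$ the two sides are equal, and we use (\ref{fine}) with
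$\G_1=25$. Give the root $i$ this field, and let $a$ be either of its
clauses. By (\ref{cmf}), $R(M_{i\to a})\ge1/50$, so
$M_{i\to a}\ge0.0199$. A child $j\in a$ is either rigid, with $M_j=1$,
or lies in three clauses. In the latter case (\ref{cmf}) gives
$R(M_j)\ge1+0.0199/\sqrt2>1.014$, so $M_j^2>0.5069$. Hence
$s(25)>1.0138$. Then (\ref{fine}) yields
$R(M)>1.0138-0.0064>1=R(\mu)$.

{\it Step 2: enforcing the top clauses at two times locks the root.}
Fix a large $L$ and let $L'=\min(L,\ell)$. Define
\[
\Pi(t)=\prod_a\frac{1+P_a(t)}2\ \prod_j\frac{1+\s_j(t)\s_j(t+1)}2 ,
\]
where $a$ runs over the top $L'$ levels of clauses and $j$ over the
sites of depth $L'$. Write $\s$ for the path of the root. We claim that,
for large $\beta$ and $1<t<\beta-1$,
\beq\label{lock}
\la\s(0)\Pi(0)\,\s(t)\Pi(t)\ra\ge b\,\la\Pi(0)\Pi(t)\ra
\ge b\,\la\Pi\ra^2 ,
\eeq
where $b\to1$ as $L\to\infty$. The second inequality is GKS.

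The ratio of the first two expectations is a correlation in a
ferromagnet. It can only decrease if we set the top $L'$ levels of
couplings to zero and send the fields at depths below $L'$ to infinity.
The subtrees rooted at depth $L'$ then interact only through $\Pi$. Each
has a spin-flip symmetry that reverses its root $j$. So, with its two
pair projectors included, it contributes a weight proportional to
$1+b_0\s_j(0)\s_j(t)$, where
\[
b_0=\frac{\la[\s_j(0)+\s_j(1)][\s_j(t)+\s_j(t+1)]\ra}
{\la[1+\s_j(0)\s_j(1)][1+\s_j(t)\s_j(t+1)]\ra}
\ge\frac{2\mu^2}{1+\la\s_j(0)\s_j(1)\ra}\ge\mu^2 .
\]
The products $\s_i(0)\s_i(t)$ now form a classical tree of hard parity
checks. Their bias obeys $b_{r+1}=\tanh(d\,{\rm artanh}\,b_r^d)$. If
$L'=\ell$, then $b_0=1$ and we are done. Otherwise there are two cases.

For $k=3$, pinning the children of $j$ gives
$\la\s_j(0)\s_j(1)\ra\le\frac45+\frac15e^{-2\sqrt5}+o(1)<0.81$. Thus
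$b_0>0.55$. The map $b\mapsto2b^2/(1+b^4)$ raises every $b<1$ with
$b^3+b^2+b>1$. This condition holds at $0.55$, so $b_r\to1$.

For $k\ge4$, let $\rho(b)=(1-b)/(1+b)$. Then
$\rho(b_{r+1})=\rho(b_r^d)^d$ and $\rho(b^d)\le d\rho(b)$. For
$b\ge\mu^2$ we have $b^d\ge8/27$, so $\rho(b^d)\le19/35$. Each step
therefore multiplies $\rho$ by at most $d(19/35)^{d-1}<0.89$. This
proves (\ref{lock}).

{\it Step 3: combining the two steps.} Let $u_\tau$, $v_\tau$ and
$r_\tau$ be the averages of $\s$, $\s\Pi$ and $\Pi$ over $[0,\tau]$,
for integer $\tau$. Each $X\in\{u_\tau^2,u_\tau v_\tau,r_\tau\}$ is a
positive combination of neutral monomials. Lowering $\e'$ raises all the
couplings and lowers all the nonzero fields. So (\ref{L1}) gives
\[
0\le\int_0^\beta\la X;X_t\ra\,dt\le-c_\tau\,\partial_{\e'}\la X\ra ,
\]
with $c_\tau$ independent of $\beta$. The integral of the right side
over $\e'$ is at most $c_\tau$. By Markov's inequality with weights
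$2^{-\tau}$, we can choose $\e'=\e'(\beta)$ so that, for every $\tau$,
these integrated covariances stay bounded as $\beta\to\infty$.

Pass to a subsequence along which $(\s,\Pi)$ converges in law on bounded
intervals. The limit is stationary. By the mean ergodic theorem,
$u_\tau,v_\tau,r_\tau$ converge in $L^2$ to invariant variables $u,v,r$.
The covariances of each $X$ are integrable, so its conditional mean given
the invariant $\s$-field is constant. Letting $\tau\to\infty$, we find
that $q=u^2$, $uv$ and $r$ are constants. Also $r=\lim\la\Pi\ra>0$.

The average of $u_\tau^2$ over the whole time circle has variance
$O(1/\beta)$. A bounded, translation-invariant change of measure
therefore shifts $\la u_\tau^2\ra$ by $o(1)$. With the fields $h/\beta$
present, $\la u_\tau^2\ra\ge\la\s\ra^2$. Step 1 thus gives
$q\ge(\mu+\delta)^2$.

It follows that $v=\lambda u$ for a constant $\lambda$. Since
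$|v|\le r$, we have $\lambda^2\le r^2/q$. By convexity, $g$ varies by at
most $2\tau/\beta$ within distance $\tau$ of $\beta/2$. Now let
$\beta\to\infty$ and then $\tau\to\infty$. From (\ref{lock}),
\[
b\,r^2\le\la v_\tau\,(v_\tau)_{\beta/2}\ra+o(1)
=\lambda^2\la u_\tau\,(u_\tau)_{\beta/2}\ra+o(1)
\le\frac{r^2}{q}\,g(\beta/2)+o(1).
\]
So $g(\beta/2)\ge b(\mu+\delta)^2-o(1)$. For large $L$ this exceeds
$\mu^2$, a contradiction. $\square$

\medskip\noindent{\bf Corollary.}
{\it Take ${\cal T}_\ell(0)$ with $\ell\ge2$, and give the root $k$
clauses instead of $d$. For large $\beta$, uniformly in $\ell$, the root
has $\la\s^x\ra\le0.56$ and its clauses have $\la P_a\ra\ge0.57$.}

\smallskip\noindent{\it Proof.}
Take any sequence $\ell(\beta)$, and weaken the tree by a small $\e$ as
above. Lemma 2, (\ref{gM}) and (\ref{cmf}) apply to every site in a
clause of the root. They give $R(M)\ge k\mu^d-O(\e)\ge k/2-O(\e)$. With
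the fields $h/\beta$ present, and up to errors that are small for small
$\e$ and large $h$ and $\beta$,
\[
\la\s^x\ra\le\sqrt{1-M^2}\le(1+k^2/4)^{-1/2}<0.555,\qquad
\la P_a\ra\ge(1+4/k^2)^{-k/2}>0.576 .
\]
By GKS these bounds persist when the weakening is partly removed.
Integrate the first over root fields in $[1,1+\e]$, and the second over
$J_a\in[1-\e,1]$, with all other parameters unweakened. Removing the
fields $h/\beta$ changes $\log Z$ by $O(1)$, so it changes these
integrals by $O(1/\beta)$. Convexity of $\log Z$ then gives the bounds
at the endpoint $1$. $\square$

\paragraph*{From the tree to random instances.---}
Now fix a large finite $\beta$. A {\it message} is the law of a path in
a ferromagnet, multiplied by an independent uniform sign. That sign is
itself a free rigid spin. A message can be used as the a priori law of a
path in another ferromagnet, which we call an {\it environment}.

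For random messages, write $\eta\succeq\eta'$ if
$\E\la A\ra_\eta\ge\E\la A\ra_{\eta'}$ for every environment and every
monomial $A$ in it. Independent messages can be replaced one at a time,
since the others may be counted as part of the environment.

For a joint law $\pi$ of $rd$ paths $\s_{a,j}$, define the even function
\[
F_\pi(\s)=\int d\pi\prod_{a=1}^r
\cosh\int_0^\beta\s\prod_{j=1}^d\s_{a,j}\,dt\ \in[1,e^{r\beta}] .
\]
Attach a new site to these paths by $r$ clauses, after giving each of
them an independent random sign. Its law is $w_\G F_\pi$, with
normalization understood. Let $\zeta_\ell$ be the law of the root of
${\cal T}_\ell(0)$. Then
$\zeta_{\ell+1}=w_1F_{\otimes\zeta_\ell}$, with $r=d$.

The next lemma shows that a smaller transverse field compensates for a
small error in $F$, in all environments at once.

\medskip\noindent{\bf Lemma 3.}
{\it Let $F,F'$ be random functions of this form, with $r=d$, arising
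from ferromagnets. For each $\G_2<1$ there is a $c=c(\beta,\G_2)>0$ such
that $\E\|F-F'\|_\infty\le c$ implies $w_\G F\succeq w_1F'$ for all
$0<\G\le\G_2$. If $\G_2$ is small enough, no condition on $F-F'$ is
needed.}

\smallskip\noindent{\it Proof.}
Fix an environment and a monomial $A$. Let $a(\s)$ be the conditional
mean of $A$ given that the path is $\s$ or $-\s$. It depends on neither
$\G$ nor $F$. This conditioning amounts to a rigid path with some signs
of couplings changed. By GKS, $a(\s)\le a_*$, where $a_*$ is the value
for a constant path.

Thus $D(\G,F)=a_*-\la A\ra_{w_\G F}$ is the mean of a nonnegative
function. Since $F,F'\ge1$, we have
$D(\G,F)\le(1+\|F-F'\|_\infty)^2D(\G,F')$. Moreover every $D(\G,F')$
lies within a factor $e^{d\beta}$ of the nonrandom number $D(\G,1)$.
Hence, with $c_\beta$ independent of the environment,
\beq\label{D1}
\E D(\G,F)\le\big(1+c_\beta\,\E\|F-F'\|_\infty\big)\,\E D(\G,F').
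\eeq

Next fix $F'$ and discretize time. Write the weight of each bond of the
path as $\gamma+{\bf 1}[\text{no jump}]$, with $\gamma\sim\G\,dt$. Call
the bond closed or open according to the term chosen. By GKS, the
conditional probability that a bond is open increases with the set of
other open bonds, and it is at least $1/(1+2\gamma)$. So the FKG
inequality~\cite{FKG} applies: increasing functions of the open set have
nonnegative covariance. The conditional mean of $A$ is one such
function. Another is $\#\text{open}-{\bf 1}[\text{all open}]$. Therefore
\[
\gamma\,\partial_\gamma D=\la A;\#\text{open}\ra
\ge\la A;{\bf 1}[\text{all open}]\ra=\Pr[\text{all open}]\;D .
\]
In the continuum limit this reads $\G\partial_\G D\ge\kappa D$ for
$\G\le1$, with $\kappa=e^{-2\beta}$. So $D(\G,F')\le\G^\kappa D(1,F')$.
Together with (\ref{D1}) and $\|F-F'\|_\infty\le e^{d\beta}$, this
proves both statements. $\square$
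\medskip

To prove the Theorem, assume that $\partial_\G\phi$ exists on $(0,\G')$,
with $\G'\le1$. All limits below are in probability over the instance.
Sites that lie on short cycles are a vanishing fraction and are ignored.

{\it Step 1: local correlations are continuous.} Fix $\G\in(0,\G')$ and
compare the couplings $J=1\pm\delta$. Let $N\to\infty$ and then
$\delta\to0$. By convexity the difference of the two values of $m_x$
vanishes. By (\ref{L2}), so does the difference of the site averages of
$g(t)$. Computing commutators gives
\[
g(t)=1-2\G\la\s_i^x\ra t+2\G^2t^2
-\tfrac43\G^2\Big(\G\la\s^x_i\ra+J\sum_{a\ni i}\la P_a\ra\Big)t^3
+O(t^4).
\]
The remainder is uniform in $N$, since $0\le g''''(t)\le g''''(0)$ and
the latter is the mean of a bounded local operator. Taking $t$ small, we
see that the difference of the two values of $z$ vanishes as well.

So $\phi$ is differentiable in both $J$ and $\G$ along our segment, and
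its gradient is continuous there. Consider a neutral monomial of bounded
size near a random clause. By (\ref{L2}), its mean changes on average by
at most $\omega(\delta)+o(1)$ between $\G$ and $\G+\delta$. Here
$\omega(\delta)\to0$ as $\delta\to0$, uniformly on compact subintervals.

{\it Step 2: distant regions decouple.} Differentiability implies that
$\sum_a\int P_a\,dt$ and $\sum_in_i$ have variance $o(N^2)$. Let $A$ and
$B$ be neutral monomials near two independent random clauses. Applying
(\ref{L1}) to each of them gives $\int\la A;B_t\ra dt\to0$ on average.
The integrand is nonnegative and uniformly Lipschitz in $t$, so
$\la A;B\ra\to0$. By (\ref{Gin}) this extends to products over several
random places.

Deleting a clause multiplies the weight by $\exp(-\int P_a\,dt)$, which
is a uniformly convergent series of neutral monomials. So Step 1 and
this decoupling both remain valid after a bounded number of local
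deletions. In particular, deletions near one random place do not affect
the neutral correlations near another.

{\it Step 3: the cavity equation.} This is the usual resampling argument
of the cavity method; see~\cite{COP} for a rigorous classical version.
For an edge $(a,i)$, let $\eta_{i\to a}$ be the message of $\s_i$ with
$a$ deleted. Let $Q_\G$ be the empirical law of these messages. Let
$\pi_i$ be the joint law of the $kd$ neighbors of $i$, with all the
clauses of $i$ deleted. We retain only its {\it even} correlations,
those in which each path occurs an even number of times. They are
neutral and uniformly Lipschitz in the times, so they range over a
compact metrizable set. Expanding $\cosh$ shows that $F_\pi$ depends
continuously on them, in the sup norm.

For a continuous function $f$ on this set, let $\alpha$ be the site
average of $f(\pi_i)$. Let $\alpha'$ be the mean of $f$ over products of
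$kd$ independent samples of $Q_\G$. We claim that $\alpha-\alpha'\to0$.

Delete the clauses of two random sites, and $2kd$ further random
clauses. Given the remaining hypergraph, the free half-edges away from
these two sites are assigned to the vacant slots uniformly at random.
Form four groups of $kd$ slots. Two groups hold the neighbors of the two
sites. The other two together take one slot from each of the further
clauses. By Step 2, the first two groups carry asymptotically the laws
$\pi_i$ of the two sites. The last two carry products of independent
samples of $Q_\G$. The four groups are exchangeable. Hence $\E\alpha^2$,
$\E\alpha\alpha'$ and $\E\alpha'^2$ agree up to $o(1)$, which proves the
claim.

{\it Step 4: continuation in the field.} Fix $\G_2\in(0,\G')$. For an
edge $(a,i)$, let $F^\G_{i\to a}$ be the function $F_{\pi_i}$ built from
the $d$ clauses other than $a$. Giving the neighbors random signs can
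only lower correlations. So $\eta_{i\to a}\succeq w_\G F^\G_{i\to a}$.
For small $\G_0>0$, the last part of Lemma 3 then gives
$Q_{\G_0}\succeq\zeta_1$.

Go from $\G_0$ to $\G_2$ in finitely many steps of a small size
$\delta$. Suppose that $Q_\G\succeq\zeta_\ell$. By Step 1,
$F^{\G+\delta}_{i\to a}$ is close in mean sup norm to $F^\G_{i\to a}$,
for a random edge. By Step 3 and compactness, the latter can be coupled
with $F_{\otimes Q_\G}$ at mean distance $o(1)$. For small $\delta$,
Lemma 3 therefore gives, with probability tending to one,
\[
Q_{\G+\delta}\ \succeq\ w_{\G+\delta}F^{\G+\delta}_{i\to a}
\ \succeq\ w_1F_{\otimes Q_\G}
\ \succeq\ w_1F_{\otimes\zeta_\ell}=\zeta_{\ell+1}.
\]
Thus $Q_{\G_2}\succeq\zeta_\ell$ for some $\ell\ge1$.

Now keep all $k$ clauses of a random site. Give its neighbors random
signs, apply Step 3, and replace the messages by $\zeta_\ell$. Then
raise the field of the site to $1$. Up to $o(1)$, these operations can
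only raise $\la\s^x_i\ra$ and lower $\la P_a\ra$. The resulting system
is the tree of the Corollary. So $m_x\le0.56$ and $z\ge0.57$ at $\G_2$,
which is the second statement of the Theorem.

Finally, suppose that there is no jump in $(0,1)$. Then
$m_x(1^-)\le0.56$. For almost every $\G>1$, duality identifies $m_x(\G)$
with the value of $z$ at coupling $\G$ and field $1$. By GKS this is at
least the value of $z$ at coupling $1$ and field $\G_2<1$. Hence
$m_x(1^+)\ge0.57$, and there is a jump at $\G=1$. This completes the
proof.

\paragraph*{Conclusions.---}
For random $k$-regular $k$-XORSAT in a transverse field, with any
$k\ge3$, we have shown the following. {\it i)}~The free energy is given
by the variational form (\ref{Lam}) of the replica symmetric cavity
method. {\it ii)}~At low temperature, the cavity iteration started from
a classical boundary keeps $\la P_a\ra>\la\s^x\ra$ at the self-dual
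point. {\it iii)}~At every low enough positive temperature, the
transverse magnetization jumps. For $k=3$ this establishes the existence
of the finite-temperature first-order transition predicted
in~\cite{JKSZ}.

Some predictions of~\cite{JKSZ} remain unproved. We have not excluded a
jump before the self-dual point, and our lower bound of $0.01$ on the
size of the jump applies only if there is none. For this reason we
cannot pass to zero temperature, and we prove nothing about the spectral
gap. Our threshold $\beta_0$ is also not explicit. If earlier jumps were
excluded, the Theorem would give $\G_{\rm c}=1$ and, by convexity, a
first-order transition in the ground state.

\end{document}
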